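\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcounter{article}[subsection]
\renewcommand{\thearticle}{\thesubsection.\arabic{article}}
\newcommand{\article}[1]{\par\medskip\refstepcounter{article}\noindent{\bf (\thearticle)} {\it #1.}\ }
\newcommand{\subsec}[1]{\subsection{#1}\leavevmode}
\newcommand{\pref}[1]{{\bf (}\ref{#1}{\bf )}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
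\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ann}{ann}

\title{The classification of stable representation categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stable representation category of the orthogonal groups is the category of modules over a twisted commutative algebra (tca) modulo torsion. We study this construction at an arbitrary prime of a finitely generated tca. We show that it always gives a category of finite length, and we find the simple objects. For integral tca's without non-constant rational invariants, we classify the resulting categories. They are characterized by three axioms of Tannakian type, and they correspond bijectively to certain pairs consisting of a reductive group and a finitely generated minimal differential graded tca. The derived category is that of perfect modules over this algebra. The same pairs classify the corresponding $\GL$-varieties up to birational equivalence. The homological pattern known for the classical groups holds exactly when all generators lie in cohomological degree zero.
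\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsec{Overview}

\article{Stable representations at a generic point}
Sam and Snowden \cite{SS} found that the algebraic representations of $\mathbf{O}(\infty)$, $\mathbf{Sp}(\infty)$ and several other groups behave alike. Objects have finite length, simple objects are indexed by partitions, tensor powers of the standard representation are injective, and the category is equivalent to that of finite length modules over a twisted commutative algebra (tca). They asked for a general theory which would explain this pattern and locate its boundary, and for a Tannakian formalism covering these non-rigid categories \cite[\S 1.1, \S 8]{SS}.

The setting they proposed is the following. A tca $R \ne 0$ is a {\bf $\GL$-domain} if products of non-zero ideals are non-zero. Its {\bf generic category} $\cC(R)$ is the category of finitely generated $R$-modules, taken modulo torsion. For $R=\Sym(\Sym^2 \bV)$, with $\bV=\bC^\infty$, this is $\Rep(\mathbf{O})$ \cite[Theorem~3.1]{NSS}. Snowden \cite{Sn2} established the pattern for every polynomial ring $R=\Sym(Q)$.

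\article{Purpose of this paper}
Polynomial rings are a very special case. Every prime of a tca has a generic category, and these are the pieces from which the module category is assembled. Among them are the categories attached to varieties of tensors of bounded rank or strength, and those attached to primes with non-reduced quotient. Snowden leaves both kinds open in \cite[\S 1]{Sn2}. We find the simple objects in all cases, and we obtain a full classification in the reduced case, over an algebraically closed field of invariants.

\subsec{Three descriptions of a stable category}

\article{Tensor categories} \label{def:stable}
Let $\cC$ be a $\bC$-linear abelian symmetric monoidal category with $\End(\one)=\bC$, whose objects have finite length. Assume that $\cC$ has a faithful exact tensor functor to vector spaces, of any dimension, over some extension of $\bC$. Given an object $V$, we call $(\cC,V)$ a {\bf stable category} if the following hold.
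\begin{enumerate}
\item[(S1)] Every object is a quotient of a finite sum of tensor powers of $V$.
\item[(S2)] For all $M$ and all $n \ge 0$, the map
\[
\bigoplus_{i=1}^n \Hom(V^{\otimes (n-1)}, M) \to \Hom(V^{\otimes n}, V \otimes M)
\]
is bijective. On the $i$th summand it tensors with the identity of the $i$th factor.
\item[(S3)] The functor $V \otimes -$ has a right adjoint.
\end{enumerate}
Axiom (S2) says that there are contractions but no co-contractions.

\article{Varieties}
A {\bf $\GL$-function field} is the fraction field $K$ of an integral finitely generated tca $R$, with its action of $\GL=\GL(\infty)$, such that $K^{\GL}=\bC$. Thus it is a birational equivalence class of irreducible $\GL$-varieties \cite{BDES} with no non-constant rational invariants. The category $\cC(R)$ depends only on $K$ \cite[\S 2.4]{NSS}. We denote it by $\cC(K)$, and write $V$ for the image of $R \otimes \bV$.

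\article{Minimal models} \label{def:model}
Let $H$ be a reductive algebraic group, possibly disconnected. Let $Q=\bigoplus_{i \ge 0} Q^i$ be a cohomologically graded representation of $H \times \GL$ which is polynomial and of finite length over $\GL$, with $(Q^0)^{\GL}=0$. Put $S=\Sym(Q^0)$ and $L=\Frac(S)$. Let $d$ be an equivariant differential of degree $1$ on the graded-commutative algebra $\bA=\Sym(Q)$. The linearization of $d$ is a complex of $S$-modules
\[
\Omega_{\bA} \otimes_{\bA} S = \big( S \otimes Q^0 \to S \otimes Q^1 \to \cdots \big).
\]
We call $(H,\bA)$ a {\bf minimal model} if the following hold.
\begin{enumerate}
\item[(M1)] We have $dQ \subset \Sym^{\ge 2}(Q)$, and there is an equivariant graded filtration $0=Q(0) \subset \cdots \subset Q(m)=Q$ with $dQ(a) \subset \Sym(Q(a-1))$.
\item[(M2)] The complex $L \otimes Q^\bullet$ is exact in positive degrees.
\item[(M3)] For every $W \in \Rep(H)$, the space $(\rH^0(\bA) \otimes W)^H$ spans $L \otimes W$ over $L$.
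\end{enumerate}
We write $\Perf(\bA)$ for the homotopy category of equivariant dg modules having a finite filtration with pieces $\bA \otimes X[i]$, where $X$ has finite length.

\article{The classification} \label{thm:main}
Our main result identifies these three kinds of objects.

\begin{theorem}
The assignments
\[
(H,\bA) \mapsto K=\Frac(\rH^0(\bA)^H), \qquad K \mapsto (\cC(K),V)
\]
are bijections between isomorphism classes of minimal models, isomorphism classes of $\GL$-function fields, and equivalence classes of stable categories. For corresponding objects there is an equivalence of tensor triangulated categories
\[
\Perf(\bA) \simeq \rD^b(\cC(K))
\]
taking $\bA \otimes \bV$ to $V$.
\end{theorem}

The orthogonal group has $H=1$ and $Q=Q^0=\Sym^2 \bV$. The essential point is that finitely many generators always suffice. We prove this without knowing whether the ideal of a $\GL$-variety is finitely generated.

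\article{Arbitrary primes} \label{thm:primes}
The next theorem needs no assumption on nilpotents or invariants.

\begin{theorem}
Let $R$ be a finitely generated $\GL$-domain. Every object of $\cC(R)$ has finite length, and the tensor product is exact. The objects of finite rank form a rigid abelian tensor category $\cT$. The simple objects of $\cC(R)$ are, without repetition, the socles of the objects $\bS_\lambda(V) \otimes W$, where $\lambda$ is a partition and $W \in \cT$ is simple.
\end{theorem}

It follows that a finitely generated module over any finitely generated tca has finite length at each minimal prime of its support \pref{cor:minprime}.

\subsec{Additional results and remarks}

\article{Where the pattern ends}
The tensor powers of $V$ are injective if and only if $Q=Q^0$. In that case $\cC(K)$ is equivalent to a category of finite length modules \pref{prop:pattern}. There are stable categories whose unit has infinite injective dimension \pref{ex:ghost}.

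\article{What is not proved}
We do not settle whether finitely generated tca's are noetherian. The classification concerns a single object $V$ without co-contractions. It therefore omits two of the categories in \cite{SS}. The category $\Rep(\GL)$ calls for two generating objects, and the symmetric group violates (S2) because of its map $V \to V \otimes V$.

\subsec{Relation to other work}

\article{Generic categories}
The closest earlier work is \cite{Sn2}, whose results on polynomial rings we use. For integral tca's, generic freeness \pref{prop:free} and finite length go back to that paper (see also \cite[\S 2]{CDS}), and Lemma~\pref{lem:chart} is a form of the shift theorem \cite[Theorem~5.1]{BDES}. The underlying elimination argument is Draisma's \cite{Dr}. We extend these results to $\GL$-domains using the super vector space method of \cite{Sn1}. Parametrizations of $\GL$-varieties by affine spaces were introduced in \cite{BDES}. Our functor $D$ generalizes the derivative of $\mathbf{FI}$-modules \cite{CE}.

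\article{Rational homotopy theory}
Minimal models are due to Sullivan \cite{Su}. The idea of encoding a tensor category by a pro-reductive group and an equivariant dg algebra is familiar from schematic homotopy theory \cite{KPT}. The new points here are the finiteness of the model and the determination of the models that occur.

\subsec{Organization}

\S\ref{s:prelim} collects preliminaries, and \S\ref{s:generic} proves Theorem~\pref{thm:primes}. We pass from categories to models in \S\ref{s:model}, and from models to fields in \S\ref{s:real}. In \S\ref{s:class} we treat the axioms and finish the proof of Theorem~\pref{thm:main}. Some problems are listed in \S\ref{s:ques}.

\subsec{Notation and conventions}

The base field is $\bC$, though any algebraically closed field of characteristic $0$ would do. We write $\cV$ for the category of polynomial representations of $\GL$, with infinite sums allowed, and also view its objects as functors on vector spaces. The part of $P \in \cV$ of polynomial degree $j$ is $P_j$. Upper indices are cohomological. A tca is a commutative algebra in $\cV$, and its ideals and modules are taken in $\cV$. It is {\bf integral} if it is a domain in the ordinary sense. All dg algebras are graded-commutative.

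\section{Preliminaries} \label{s:prelim}

\subsec{Derivatives}

\article{The two adjoints} \label{lem:adj}
For $P \in \cV$, let $(\partial P)(E)$ be the part of $P(E \oplus \bC)$ of weight one for $\bC$. On the symmetric group side this is restriction from $S_n$ to $S_{n-1}$. So $\partial$ is a two-sided adjoint of $\bV \otimes -$, and it satisfies the Leibniz rule. If $M$ is a module over a tca $R$ then so is $\partial M$. We put
\[
DM=\partial M/(\partial R \cdot M).
\]

\begin{lemma}
On $\Mod_R$, the functor $\bV \otimes -$ has right adjoint $\partial$ and left adjoint $D$. We have
\[
D(R \otimes P)=R \otimes \partial P, \qquad D(M \otimes_R N)=(DM \otimes_R N) \oplus (M \otimes_R DN).
\]
For a map $R \to R'$ of tca's, we have $D(\Omega_{R'/R})=\partial R'/(\partial R \cdot R')$, with $D$ taken over $R'$.
\end{lemma}

\begin{proof}
A map $\bV \otimes M \to N$ is $R$-linear exactly when its adjoint $M \to \partial N$ is. Next, $\partial(R \otimes M)=(\partial R \otimes M) \oplus (R \otimes \partial M)$. Hence a map $M \to \bV \otimes N$ is $R$-linear exactly when its adjoint $\partial M \to N$ is $R$-linear and kills $\partial R \cdot M$. Likewise, a map $R' \to \bV \otimes N$ is an $R$-derivation exactly when its adjoint is $R'$-linear and kills $\partial R$. The displayed formulas are immediate for free modules, and the second extends by right exactness.
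\end{proof}

\subsec{Torsion}

\article{The generic category}
Let $R$ be a $\GL$-domain, not necessarily finitely generated. A module is {\bf torsion} if each simple subrepresentation is killed by a non-zero ideal. Let $\hC=\hC(R)$ be the Serre quotient of $\Mod_R$ by the torsion modules, and let $T$ be the quotient functor. Then $\cC=\cC(R)$ is the full subcategory on the images of finitely generated modules. The functors $\partial$ and $D$ preserve torsion.

\article{The super fiber} \label{art:super}
Put $\bW=\bC^{\infty|\infty}$. We use the following facts from \cite[\S\S 2, 3]{Sn1}.
\begin{enumerate}[(a)]
\item Subobjects of $P \in \cV$ correspond bijectively to $\gl(\bW)$-stable subspaces of $P(\bW)$.
\item If $R$ is a $\GL$-domain then the nilradical of $R(\bW)$ is prime.
\item If $P$ is a finite length subobject of a tca and all elements of $P(\bW)$ are nilpotent, then $P^n=0$ for some $n$.
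\end{enumerate}
By (c), each non-zero ideal $\fa$ of a $\GL$-domain $R$ has a non-nilpotent even element in $\fa(\bW)$. Let $\KK$ be the local superalgebra obtained from $R(\bW)$ by inverting all non-nilpotent even elements. Put $\omega(M)=\KK \otimes_{R(\bW)} M(\bW)$. This is an exact tensor functor to $\gl(\bW)$-equivariant $\KK$-modules.

\article{Annihilators} \label{lem:ann}
The following argument is taken from \cite[\S 2.2]{NSS} and \cite[\S 2]{Sn1}.

\begin{lemma}
Let $P$ be a simple subrepresentation of a module over a tca $A$. If an even element $h \in A(\bW)$ kills a non-zero element of $P(\bW)$, then the ideal of $A$ generated by some $h^n$ kills $P$.
\end{lemma}

\begin{proof}
If $hm=0$ then $h^2 \cdot Xm=0$ for $X \in \gl(\bW)$. So each element of $P(\bW)$ is killed by a power of $h$. Write $\bW=\bW_1 \oplus \bW_2$, with both summands isomorphic to $\bW$ and $h \in A(\bW_1)$. Choose $0 \ne m \in P(\bW_2)$ and $n$ with $h^n m=0$. Apply $\gl(\bW_1) \times \gl(\bW_2)$ to this equation, and then the sum map $\bW_1 \oplus \bW_2 \to \bW$.
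\end{proof}

\article{Faithfulness} \label{lem:omega}
We can now compute in $\hC$ by means of $\omega$.

\begin{lemma}
The functor $\omega$ kills exactly the torsion modules. Every $\gl(\bW)$-stable submodule of $\omega(M)$ comes from a submodule of $M$. The induced functor on $\hC$ is fully faithful.
\end{lemma}

\begin{proof}
The first claim follows from \pref{art:super}(c) and \pref{lem:ann}. For the second, apply \pref{art:super}(a) to the inverse image in $M(\bW)$. For fullness, apply the second claim to the graph of a map.
\end{proof}

In particular, $R(\bW) \to \KK$ is injective, and the only $\gl(\bW)$-stable ideals of $\KK$ are $0$ and $\KK$.

\subsec{Polynomial rings}

\article{Snowden's results} \label{art:rat}
Let $S=\Sym(Q)$, where $Q \in \cV$ has finite length and $Q_0=0$, and let $L=\Frac(S)$. We write objects of $\hC(S)$ as semi-linear representations $L \otimes_S M$. The following are proved in \cite{Sn2}; part (a) is from \cite[Proposition~2.8]{NSS}.
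\begin{enumerate}[(a)]
\item $\Hom_S(M, S \otimes P)=\Hom(L \otimes_S M, L \otimes P)$ for every $S$-module $M$ and $P \in \cV$. In particular, $L^{\GL}=\bC$.
\item The objects $L \otimes P$ are injective.
\item Every object of $\cC(S)$ has finite length and embeds into some $L \otimes P$.
\end{enumerate}

\section{The generic category at a prime} \label{s:generic}

In this section $R$ is a $\GL$-domain.

\subsec{Generic freeness}

\article{Charts} \label{prop:free}
A {\bf chart} is an algebra $C=R(U \oplus -)[1/h]$, where $U=\bC^{n|n}$ and $h \in R(U)$ is even and not nilpotent. We put $M_C=M(U \oplus -)[1/h]$. These are polynomial functors with values in super vector spaces. Writing $\bW=U \oplus \bW'$, we have $C(\bW') \subset \KK$. We say that $M$ is {\bf free on $C$} if $M_C \cong C \otimes P$, where $P$ is a finite sum of Schur functors and their parity shifts. This persists when we enlarge $U$ or invert more elements. Note that $(DM)_C=D(M_C)$.

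\begin{proposition}
Every finitely generated $R$-module is free on some chart.
\end{proposition}

\begin{proof}
Suppose that $M_C=(C \otimes P') \oplus (C \otimes P)/N$, with $P$ and $P'$ of finite length. Initially this holds with $U=0$ and $P'=0$. Let $j$ be the top degree of $P$. We induct on $j$, and then on the length of $P_j$. If $N$ projects to zero in $C \otimes P_j$, we move $P_j$ into $P'$. Otherwise, let $\fb \ne 0$ be the ideal of $\KK$ generated by the coefficients of basis vectors of $P_j(\bW')$ in elements of $N(\bW')$.

Let $r \in N(E)$, where $E \subset \bW'$ is a finite dimensional coordinate subspace, and let $E'$ be a disjoint copy of $E$. Apply the diagonal map $E \to E \oplus E'$ to $r$, and take the part of degree $j$ in $E'$. This is a relation $r'$. Its coefficients on $P_j(E')$ equal those of $r$ on $P_j(E)$, and they lie in $C(E)$.

Now write $\bW=U_1 \oplus \bW''$, with $U_1 \supset U$ finite dimensional. By the last paragraph, $\fb$ is already generated by the coefficients of $P_j(\bW'')$. An element $X \in \gl(U_1)$ preserves the degree in $\bW''$. So it sends each generator $e$ of $M_C(\bW')$ to a combination of generators whose degree in $\bW''$ is at most that of $e$. Apply $X$ to a relation $\sum r_e e=0$. In the resulting relation, the coefficient of $e_0 \in P_j(\bW'')$ is $Xr_{e_0}$ plus a combination of the $r_e$ with $e \in P_j(\bW'')$. Hence $Xr_{e_0} \in \fb$. As $U_1$ was arbitrary, $\fb$ is $\gl(\bW)$-stable, and so $\fb=\KK$.

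Thus some relation $r \in N(E)$ has a non-nilpotent coefficient on $P_j(E)$. Replace $U$ by $U \oplus E$. This replaces $P$ by $P(E \oplus -)$, which has the same top part. The relation $r'$ now has degree $j$, and its component in $C_0 \otimes P_j$ has a non-nilpotent coefficient. Therefore some simple subfunctor of $N_j$ maps to some simple summand of $P_j$ by a non-nilpotent element of $C_0$. Once this element is inverted, that summand is redundant. This completes the induction.
\end{proof}

If $R$ is integral, the same proof works with $\bV$ and $\Frac(R)$ in place of $\bW$ and $\KK$. We may then take $U$ purely even.

\article{Exactness} \label{cor:exact}
The proposition has two immediate consequences.

\begin{corollary}
The functors $\otimes_R$ and $D$ induce exact functors on $\hC$.
\end{corollary}

\begin{proof}
Each $\omega(M)$ is a filtered colimit of free modules, and so is flat. This handles $\otimes_R$. Let $N \subset M$ be finitely generated. On a chart where $M/N$ is free, the inclusion splits. So the kernel of $DN \to DM$ is torsion. The general case follows by taking filtered colimits.
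\end{proof}

The adjunctions of \pref{lem:adj} therefore descend to $\hC$. In particular, $V \otimes -$ and $\partial$ have exact left adjoints, so they preserve injective objects.

\subsec{Objects of degree zero}

\article{Degree and rank} \label{lem:deg0}
The {\bf degree} of $M \in \cC$ is the least $j \ge 0$ with $D^{j+1}M=0$. If $M_C=C \otimes P$, it is the top degree of $P$. The {\bf rank} of $M$ is the total rank of the free $\KK$-module $\omega(M)$. It is finite exactly when $M$ has degree zero. Let $\cT$ be the category of such objects. Rank is additive, and positive on non-zero objects. So objects of $\cT$ have finite length, and $\cT$ is closed under subquotients, extensions and tensor products.

\begin{lemma}
Let $W$ be an $R$-module such that $DW$ is torsion. Then, for every $U$, the quotient $W(U \oplus -)/(R(U \oplus -) \cdot W)$ is a torsion $R$-module.
\end{lemma}

\begin{proof}
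Modulo torsion we have $\partial W=\partial R \cdot W$. Applying $\partial$ repeatedly gives $\partial^a W=\partial^a R \cdot W$ modulo torsion. The part of the given quotient of degree $a$ in $U$ is a quotient of $U^{\otimes a} \otimes \partial^a W/(\partial^a R \cdot W)$.
\end{proof}

\article{Rigidity} \label{prop:rigid}
Duals can be constructed from coordinates on a chart.

\begin{proposition}
Every object of $\cT$ has a dual in $\cT$.
\end{proposition}

\begin{proof}
Represent the object by a finitely generated module $W$. Let $W'$ be the internal $\Hom$ from $W$ to $R$ in $\Mod_R$. Thus $W'(U)=\Hom_R(W, R(U \oplus -))$, and we have an evaluation map $W' \otimes_R W \to R$. Choose a chart with $W_C=C \otimes \bC^{a|b}$. After multiplication by a power of $h$, the coordinate functions $W_C \to C$ restrict to elements of $W'(U)$. By \pref{lem:deg0}, the space $W(\bW')$ spans $\omega(W)$. Hence the equivariant map $\omega(W') \to \omega(W)^*$ is surjective. By \pref{lem:omega}, $\omega(W)^*$ comes from an object of $\cT$, and evaluation and coevaluation come from morphisms.
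\end{proof}

\subsec{Finite length and simple objects}

\article{Polynomial charts} \label{lem:chart}
We next apply generic freeness to the module $\partial R$.

\begin{lemma}
If $R$ is finitely generated then it has a chart $C \cong B \otimes \Sym(Q)$, where $B=C_0$ and $Q$ has finite length.
\end{lemma}

\begin{proof}
The module $\partial R$ is finitely generated. Choose $C$ on which it is free. Then $\partial(C_+/C_+^2)=\partial C/C_+ \partial C$ is free over $B$. The functor $C_+/C_+^2$ is a summand of $\bV \otimes \partial(C_+/C_+^2)$, so it is finitely generated and projective over $B$. The nilradical of $B$ is prime, so after a further localization $C_+/C_+^2=B \otimes Q$.

Lift this to a surjection $B \otimes \Sym(Q) \to C$, with kernel $I$. The map $C \otimes \partial Q \to \partial C$ of free modules is an isomorphism modulo $C_+$, and hence an isomorphism. Therefore $\partial I \subset I \otimes \partial Q$. We have $I_0=0$, so comparing lowest degrees gives $I=0$.
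\end{proof}

\article{Finite length} \label{prop:length}
We bound separately the subobjects and the quotients of degree zero.

\begin{proposition}
If $R$ is finitely generated then every object of $\cC$ has finite length.
\end{proposition}

\begin{proof}
Let $M \in \cC$, and choose a chart with $M_C=C \otimes P$. The unit $C \otimes P \to \bV \otimes C \otimes \partial P$ is split injective on the positive degree part of $P$, and zero on $P_0$. It is a component of the localized unit $M \to V \otimes DM$. A subobject $N$ with $DN=0$ lies in the kernel of the latter, so $\omega(N) \subset \KK \otimes P_0$. If $N \in \cC$ then $\omega(N)$ is a summand of $\omega(M)$. Thus the subobjects of $M$ in $\cT$ have bounded rank.

We claim that the quotients of $M$ in $\cT$ also have bounded rank. We may assume that $M=R \otimes P$. Fix a chart $C=B \otimes \Sym(Q)$. Given a quotient $W$ of degree zero, choose a larger chart $C'$ with $W_{C'}=C' \otimes \bC^{a|b}$. The algebra $C'$ is a polynomial ring over $C'_0$, on $Q$ and on further variables coming from the enlargement of $U$. Let $\kappa$ be the fraction field of $C'_0$ modulo its nilradical. Killing the further variables gives a map
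\[
\theta \colon C' \to \Sigma=\kappa \otimes \Sym(Q).
\]
Its kernel on $R \subset C$ consists of elements with nilpotent coefficients in $B$. This kernel vanishes by \pref{art:super}(c). The map $P \to W_{C'}$ induces a map $\Sigma \otimes P \to \Sigma \otimes_\kappa \kappa^{a|b}$. By \pref{lem:deg0}, its cokernel is killed by the image of a non-zero ideal of $R$, and so has no quotient isomorphic to $\Sigma$. The $a+b$ components $P \to \Sigma$ are therefore linearly independent over $\kappa$. Hence $a+b \le \dim \Hom(P,\Sym(Q))$, where we count maps of both parities. This proves the claim.

Now induct on the degree of $M$, so that $DM$ has finite length. Let $(N_i)$ be an ascending chain of subobjects lying in $\cC$. We may assume that $DN_i$ is constant. Then the $N_i/N_1$ are subobjects of $M/N_1$ in $\cT$, so the chain stabilizes. Thus $M$ is noetherian, and all of its subobjects lie in $\cC$. In a descending chain with $DN_i$ constant, the $N_1/N_i$ are quotients of $N_1$ in $\cT$. So that chain stabilizes too.
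\end{proof}

\article{Simple objects} \label{prop:simple}
The next result completes the proof of Theorem~\pref{thm:primes}.

\begin{proposition}
Suppose that the objects of $\cC$ have finite length.
\begin{enumerate}[\rm (a)]
\item For $W \in \cT$ simple, $\bS_\lambda(V) \otimes W$ has simple socle, of degree $|\lambda|$. Each simple object arises from exactly one pair $(\lambda,W)$.
\item In $\rD^b(\cC)$, every object of $\cC$ is an iterated extension of objects $\bS_\lambda(V) \otimes W[-i]$, with $W \in \cT$ simple and $i \ge 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The exact functor $D^j$ takes objects of degree $\le j$ to $S_j$-equivariant objects of $\cT$. Its right adjoint is $X \mapsto (V^{\otimes j} \otimes X)^{S_j}$. The Leibniz rule gives $D^j(V^{\otimes j} \otimes X)=\bC[S_j] \otimes X$, so the counit is an isomorphism. Thus $D^j$ is the Serre quotient by the objects of degree $<j$. Simple objects of degree $j$ therefore correspond to pairs $(\lambda,W)$ with $|\lambda|=j$. The object $\bS_\lambda(V) \otimes W$ has simple image under $D^j$. By adjunction, it has no non-zero subobject of lower degree. This proves (a).

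If $M$ has degree $j$, the unit $M \to (V^{\otimes j} \otimes D^jM)^{S_j}$ has kernel and cokernel of lower degree. So $M$ is an iterated extension of the target, the kernel, and the cokernel shifted by $[-1]$. Now (b) follows by induction.
\end{proof}

\article{Minimal primes} \label{cor:minprime}
An ideal $\fp$ of a tca $A$ is {\bf prime} if $A/\fp$ is a $\GL$-domain. Let $\cN_\fp$ be the Serre subcategory of modules in which each simple subrepresentation is killed by an ideal not contained in $\fp$.

\begin{corollary}
Let $M$ be a finitely generated module over a finitely generated tca $A$, and let $\fp$ be a minimal prime over $\ann(M)$. Then $M$ has finite length in $\Mod_A/\cN_\fp$.
\end{corollary}

\begin{proof}
Choose a chart $B \otimes \Sym(Q)$ of $A/\fp$, and lift $h$ to $A(U)$. This chart is finitely presented, so $\fp(U \oplus -)[1/h]$ is finitely generated. Choose a finitely generated ideal $J \subset \fp$ which generates it. Then $\fp/J \in \cN_\fp$ by \pref{lem:ann}.

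Consider the ideals $\fa J^n$, with $\fa \not\subset \fp$ finitely generated and $n \ge 0$. One of them kills $M$. Otherwise, take an ideal which contains $\ann(M)$, contains none of them, and is maximal as such. It is a prime strictly contained in $\fp$, which is impossible. Thus, modulo $\cN_\fp$, the module $M$ has a finite filtration with pieces $J^iM/\fp J^iM$. These have finite length by \pref{prop:length}.
\end{proof}

\section{From categories to models} \label{s:model}

\subsec{The algebra of derived sections}

\article{Setup} \label{art:setup}
Call an integral tca $R$ {\bf tame} if the objects of $\cC(R)$ have finite length, $\End(\one)=\bC$, and $\partial \one \in \cC(R)$. By \pref{prop:length}, a finitely generated integral $R$ with $\Frac(R)^{\GL}=\bC$ is tame. Fix a tame $R$, with fraction field $K$.

The category $\cT$ is rigid and has the fiber functor $K \otimes_R -$, so it is Tannakian. By Chevalley's theorem, its semi-simple objects form a tensor subcategory. There are countably many simple objects, since each is a constituent of some $V^{\otimes n}$. By Tannakian duality \cite{De}, this subcategory is therefore $\Rep(H)$ for a pro-reductive group $H$ over $\bC$, unique up to isomorphism.

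Let $\cV_H$ be the semi-simple category of objects of $\cV$ with an algebraic action of $H$. There is an exact tensor functor
\[
\Phi \colon \cV_H \to \hC, \qquad \bS_\lambda(\bV) \otimes W \mapsto \bS_\lambda(V) \otimes W.
\]
Let $\Gamma$ be its right adjoint.

\article{The projection formula} \label{lem:proj}
Although $V$ has no dual, it can be moved through $\Gamma$.

\begin{lemma}
Let $X \in \cV_H$ have finite length. The natural map $X \otimes \Gamma(M) \to \Gamma(\Phi X \otimes M)$ is an isomorphism, and $\Phi X \otimes -$ preserves injectives. Also, $\Gamma \partial=\partial \Gamma$.
\end{lemma}

\begin{proof}
For the first two claims it suffices to take $X \in \Rep(H)$ or $X=\bV$. In the first case they follow from rigidity. Let $X=\bV$. The second claim was noted in \pref{cor:exact}. By adjunction, the first says that $D\Phi Y \to \Phi \partial Y$ is an isomorphism. For $Y=\bV^{\otimes n} \otimes W$ this follows from the Leibniz rule and $DW=0$. For the last claim, take right adjoints in the identity $\Phi(\bV \otimes -)=V \otimes \Phi(-)$.
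\end{proof}

\article{A multiplicative resolution} \label{lem:res}
We need a commutative model for the derived functor of $\Gamma$.

\begin{lemma}
There is a quasi-isomorphism of dg algebras $\one \to \bI$ in $\hC$, where $\bI$ has injective terms and lies in degrees $\ge 0$. The dg algebra $\bB=\Gamma(\bI)$ is independent of $\bI$ up to quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $\bI_{(0)}=\one$. Given $\bI_{(n)}$, embed it quasi-isomorphically into a complex $J$ of injectives in degrees $\ge 0$. Put
\[
\bI_{(n+1)}=\bI_{(n)} \otimes_{\Sym(\bI_{(n)})} \Sym(J).
\]
As $\otimes$ is exact, this has a filtration with pieces $\bI_{(n)} \otimes \Sym^m(J/\bI_{(n)})$, and these are acyclic for $m>0$. So $\bI_{(n)} \to \bI_{(n+1)}$ is a quasi-isomorphism. It factors through $J$, and $\hC$ is locally noetherian, so the colimit $\bI$ has injective terms. To compare two choices, run the same construction starting from their tensor product.
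\end{proof}

\article{The Sullivan model} \label{art:sullivan}
We have $\rH^0(\bB)_0=\bC$. Since $\cV_H$ is semi-simple, the usual constructions of minimal models can be made equivariantly. First take Sullivan's model $\bA_0 \to \bB_0$ \cite[\S 5]{Su}. It is generated in cohomological degrees $\ge 1$.

Suppose that $\bA' \to \bB$ is a quasi-isomorphism in polynomial degrees $<j$. Then $\bA'_j \to \bB_j$ is a map of bounded below dg $\bA_0$-modules. Attach a minimal cell module $\bA_0 \otimes Q_j$ to make it a quasi-isomorphism \cite[Part~IV]{KM}, and adjoin $Q_j$ freely to $\bA'$.

We obtain a quasi-isomorphism $\bA=\Sym(Q) \to \bB$. The differential is decomposable, and $Q$ has a well-ordered filtration of the kind in (M1). So far $Q$ might have infinite length, or terms of negative degree.

\subsec{The derived equivalence and finiteness}

\article{The derived equivalence} \label{prop:derived}
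For $P \in \Perf(\bA)$, put $FP=\bI \otimes_{\Phi \bA} \Phi P$. By \pref{lem:proj}, this is a bounded below complex of injectives, and $P \to \Gamma FP=\bB \otimes_{\bA} P$ is a quasi-isomorphism.

\begin{proposition}
The functor $F \colon \Perf(\bA) \to \rD^b(\cC)$ is an equivalence of tensor triangulated categories.
\end{proposition}

\begin{proof}
We have $F(\bA \otimes X) \simeq \Phi X$, so $F$ takes values in $\rD^b(\cC) \subset \rD^+(\hC)$. Let $N$ be a bounded below dg $\bI$-module with injective terms. The natural map
\begin{equation} \label{eq:hom}
\rH^0 \Hom_{\bA}(P,\Gamma N)=\rH^0 \Hom_{\bI}(FP,N) \to \Hom_{\rD(\hC)}(FP,N)
\end{equation}
is bijective for $P=\bA \otimes X[i]$, and hence for all $P \in \Perf(\bA)$. Taking $N=FP'$ shows that $F$ is fully faithful. It is essentially surjective by \pref{prop:simple}(b). Finally, $FP \otimes FP' \to F(P \otimes_{\bA} P')$ is a quasi-isomorphism, as one again checks on free modules.
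\end{proof}

In particular, for $X$ and $Y$ of finite length we have
\begin{equation} \label{eq:ext}
\Ext^i(\Phi X,\Phi Y)=\Hom_{H \times \GL}(X,\rH^i(\bA) \otimes Y).
\end{equation}

\article{Generators of positive polynomial degree} \label{lem:key}
This is the key step. The derivative of $\bA$ is a module that records the generators of $\bA$, and the derived equivalence shows that this module is perfect.

\begin{lemma}
The object $\bigoplus_{j>0} Q_j$ has finite length and lies in cohomological degrees $\ge 0$.
\end{lemma}

\begin{proof}
The dg $\bI$-module $\partial \bI$ is an injective resolution of $\partial \one \in \cC$. By \pref{prop:simple}(b) and \pref{prop:derived}, we have $\partial \one \simeq FP$, where $P$ has a finite filtration with pieces $\bA \otimes X[-i]$ and $i \ge 0$. By \eqref{eq:hom}, this isomorphism is induced by an $\bI$-linear map $FP \to \partial \bI$. Applying $\Gamma$ gives a quasi-isomorphism $P \to \partial \bB$ of $\bA$-modules.

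On the other hand, $\partial \bA \to \partial \bB$ is a quasi-isomorphism. The module $\partial \bA=\bA \otimes \partial Q$ is a cell module, and by minimality $\partial \bA \otimes_{\bA} \bC=\partial Q$ has zero differential. Hence $\partial Q$ is the cohomology of $P \otimes_{\bA} \bC$, which has the stated properties. Since $\partial$ kills only polynomial degree zero, the lemma follows.
\end{proof}

Thus $\bA$ lies in degrees $\ge 0$, and $Q^0$ has finite length and no $\GL$-invariants. We use $S$ and $L$ as in \pref{def:model}. The algebra $\rH^0(\bA)^H=\Gamma(\one)^H$ is the saturation of $R$, that is, the algebra of polynomial elements of $K$. So $R \subset S$, and $\Frac(\rH^0(\bA)^H)=K$.

\article{The remaining generators} \label{prop:model}
Generators of polynomial degree zero are invisible to $\partial$. We control them with the cotangent complex.

\begin{proposition}
The pair $(H,\bA)$ is a minimal model. Up to isomorphism it depends only on $(\cC(R),V)$.
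\end{proposition}

\begin{proof}
We first prove (M2). For $W \in \Rep(H)$, the complex $(\bB \otimes W)^H$ is obtained from $\bI \otimes \Phi W$ by applying the right adjoint of $T$. So its image under $T$ is $\bI \otimes \Phi W$. It follows that $\rH^i(\bA)$ is a torsion $R$-module for $i>0$.

Now forget the group actions, and use cotangent complexes of unbounded dg algebras \cite{Hi}. The localization $K \otimes_R \bA$ is quasi-isomorphic to the ordinary ring $K \otimes_R \rH^0(\bA)$. Its cotangent complex therefore lies in degrees $\le 0$, and so does its derived base change to $L$. The algebra $\bA$ is cofibrant and cotangent complexes commute with localization, so this base change is $L \otimes Q^\bullet$. This proves (M2).

The complex $L \otimes Q^\bullet$ lies in $\hC(S)$. By minimality, its differential maps a summand $L \otimes \bS_\lambda(\bV)$ only to summands of lower polynomial degree. By \pref{prop:simple}(a), it kills the socle of every summand. By (M2), the socle of $L \otimes Q^{i+1}$ then lies in the image of $L \otimes Q^i$. By induction, every $Q^i$ has finite length, and the top polynomial degree of $Q^i$ strictly decreases with $i$. So $Q$ has finite length, and (M1) holds.

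Let $W \in \Rep(H)$. The $R$-module $(\rH^0(\bA) \otimes W)^H$ is torsion-free and represents $\Phi W$. Choose elements $s_i$ in it that form a $K$-basis of the generic fiber. Clearing denominators in the dual basis gives $t_i \in (\rH^0(\bA) \otimes W^*)^H$ and $0 \ne h \in R$ with $\sum s_i \otimes t_i=h \cdot \mathrm{id}_W$. This proves (M3). It also shows that every irreducible representation of $H$ occurs in $\Sym(Q^0)$. So $H$ acts faithfully on the finitely many multiplicity spaces of $Q^0$, and is an algebraic group.

For uniqueness, \pref{lem:res} and cofibrancy give a quasi-isomorphism between any two choices of $\bA$. By minimality it is an isomorphism on indecomposables, and so it is an isomorphism.
\end{proof}

\section{From models to fields} \label{s:real}

Fix a minimal model $(H,\bA)$. Put $E=\rH^0(\bA) \subset S$, $R=E^H$ and $K=\Frac(R)$. Using (M1), give the generators positive integer weights, increasing quickly along the filtration, so that $d$ strictly lowers weight.

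\subsec{The field}

\article{Finite generation} \label{lem:fg}
We make no claim that $R$ is finitely generated, but we have the following.

\begin{lemma}
The field $K$ is a $\GL$-function field.
\end{lemma}

\begin{proof}
We have $K^{\GL} \subset L^{\GL}=\bC$. In characteristic zero, $L \otimes_K \Omega_K$ embeds into $\Omega_L=L \otimes Q^0$, and so has finite length. Hence there is a finitely generated $R' \subset R$ such that $K$ is algebraic over $K'=\Frac(R')$. The $R$-module $\Omega_{R/R'}$ is torsion. By \pref{lem:adj}, so is $\partial R/(\partial R' \cdot R)$. Every non-zero ideal of $R$ meets $R'$ non-trivially, so this module is torsion over $R'$ as well.

Thus the image of $R$ in $\hC(R')$ is a union of objects of finite rank. Its generic fiber is $K$. As $K/K'$ is algebraic, it is a union of finite \'etale algebras in the Tannakian category $\cT$ of $R'$. The Tannaka group acts on such an algebra through a finite quotient. So the algebra is a representation of the reductive group $H'$ attached to $R'$. Its invariants are $\bC$, so $\pi_0(H')$ acts transitively on its spectrum. By \pref{prop:model}, $\pi_0(H')$ is finite. Hence $[K:K'] \le \# \pi_0(H')$, and the lemma follows.
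\end{proof}

\article{Covariants} \label{art:cov}
Let $W \in \Rep(H)$. By (M3), we can choose $s_i \in (E \otimes W)^H$ and $t_i \in (E \otimes W^*)^H$ which form bases over $L$. The matrix $\langle s_i,t_j \rangle$ has entries in $R$ and is invertible over $K$. Expanding in these bases shows that
\begin{equation} \label{eq:cov}
K \otimes_R N^H \otimes_R (E \otimes W)^H \to K \otimes_R (N \otimes W)^H
\end{equation}
is an isomorphism for every equivariant $E$-module $N$.

Moreover, every non-zero $H$-stable ideal of the ring $E$ meets $R$ non-trivially. Indeed, it contains the coordinates of some non-zero $s \in (E \otimes W)^H$, and some $\langle s,t_j \rangle$ is non-zero.

\article{A Poincar\'e lemma} \label{lem:poincare}
We now show that $\bA$ is generically a resolution of $E$.

\begin{lemma}
For $i>0$, the $R$-module $\rH^i(\bA)$ is torsion.
\end{lemma}

\begin{proof}
By \pref{art:cov}, it suffices to kill each class by a non-zero element of $E$. The positive degree cohomology of $S \otimes Q^\bullet$ is torsion, and embeds into the cokernels of the differentials. These cokernels are free on some purely even chart, so the cohomology vanishes there. Thus (M2) remains true after evaluation on $\bC^n$, for all large $n$. Every class is defined on some such $\bC^n$. For the rest of the proof we evaluate everything on $\bC^n$, without changing notation.

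For $\xi \in (Q^1)^*$, let $\iota_\xi$ be the corresponding derivation of $\bA$ of degree $-1$, and put $\delta_\xi=[d,\iota_\xi]$. On $S$, the $\delta_\xi$ lower weight. So they generate a finite dimensional nilpotent Lie algebra $\fu$ of locally nilpotent derivations, and $S^{\fu}=E$. Every non-zero $\fu$-stable ideal contains a non-zero invariant. Brackets of the $\delta_\xi$ have the form $[d,\iota]$, with $\iota$ a derivation of degree $-1$. On $S$ they are therefore $S$-linear combinations of the $\delta_\xi$.

The $\delta_\xi$ act on the complex $S \otimes Q^\bullet$. The annihilator of its positive degree cohomology is thus $\fu$-stable, and it is non-zero. After inverting an element of $E$, we may assume that the complex is exact in positive degrees.

After inverting another element of $E$, we may also assume that $S=E[x_1,\ldots,x_r]$, and that $\fu$ spans the relative vector fields. This is Rosenlicht's theorem, and we recall the proof. Take a non-zero central $\delta \in \fu$. The $\fu$-stable space $\ker(\delta) \cap \delta(S)$ is non-zero, and so contains a non-zero invariant $h=\delta f$. Then $S[1/h]=\ker(\delta)[1/h][x]$, where $x=f/h$ and $\delta=\partial/\partial x$. Continue with the image of $\fu$ acting on $\ker(\delta)[1/h]$.

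Let $Z=\ker(S \otimes Q^1 \to S \otimes Q^2)$. The map $\Omega_{S/E} \to Z$ induced by $d$ is surjective by exactness. It is injective because the $\delta_\xi$ span the relative vector fields. Filter the map of dg algebras $\Omega^\bullet_{S/E} \to \bA$ by powers of the ideals of elements of positive degree. The filtration is finite in each degree. The associated graded map is
\[
\Sym_S(Z[-1]) \to \Sym_S(S \otimes Q^{\ge 1}).
\]
It is a quasi-isomorphism, since $Z \to S \otimes Q^{\ge 1}$ is a bounded, and hence split, resolution by free modules. So the localized $\bA$ is quasi-isomorphic to $\Omega^\bullet_{S/E}$, which has no cohomology in positive degrees.
\end{proof}

\subsec{Recovering the model}

\article{Realization} \label{prop:real}
We can now run the construction of \S\ref{s:model} on $K$.

\begin{proposition}
The minimal model attached to $\cC(K)$ is $(H,\bA)$.
\end{proposition}

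\begin{proof}
By \pref{art:rat}, the functor
\[
M \mapsto \Hom_R(M,S \otimes P)=\Hom(L \otimes_R M, L \otimes P)
\]
is exact and kills torsion. So $S \otimes P$ is a torsion-free injective $R$-module. In particular it is saturated, and its image under $T$ is injective. The same holds for the summands $(\bA^i \otimes W)^H$. The kernels $(E \otimes W)^H$ are then saturated too.

Put $\Psi(W)=T((E \otimes W)^H)$. By \eqref{eq:cov}, this is a tensor functor $\Rep(H) \to \cT$. By saturation, $\Hom(\one,\Psi W)=(E_0 \otimes W)^H=W^H$. So $\Psi$ is fully faithful. We claim that its image consists exactly of the semi-simple objects of $\cT$.

Let $M$ be a finitely generated $R$-module such that $TM \in \cT$ is simple. The object $L \otimes_R M$ has degree zero, so by adjunction it has no non-zero maps to $L \otimes P_j$ for $j>0$. By \pref{art:rat}(c), there is thus a non-zero map $\varphi \colon M \to S$. Fix finitely many generators of $M$, and choose $\varphi$ so that the largest weight occurring in their images is minimal. The $R$-linear map $d\varphi \colon M \to S \otimes Q^1$ takes values in $S \otimes Q^1_0$. Its components are maps $M \to S$ of lower weight, so they vanish. Hence $TM$ embeds into $TE$, and therefore into $\Psi W$ for some irreducible $W$.

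By duality, $TM$ is also a quotient of $\Psi W'$ for some irreducible $W'$. The composite $\Psi W' \to \Psi W$ is non-zero, so it is an isomorphism by full faithfulness. Thus $TM \cong \Psi W$. Conversely, if $W$ is irreducible then $\Psi W$ has a simple subobject. This lies in the image of $\Psi$, and so equals $\Psi W$. This proves the claim.

By \pref{lem:poincare}, we can take $\bI=T(\bA^H)$ in \pref{lem:res}. By \eqref{eq:cov}, we have $\bI \otimes \Psi W=T((\bA \otimes W)^H)$. Saturation now gives
\[
(\Gamma(\bI) \otimes W)^H=\Gamma(\bI \otimes \Psi W)^H=(\bA \otimes W)^H.
\]
These identifications are natural in $W$ and compatible with products. So $\bB=\bA$, which is already minimal.
\end{proof}

\section{The classification} \label{s:class}

\subsec{Tannakian reconstruction}

\article{The axioms} \label{prop:axioms}
It remains to compare stable categories with generic categories.

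\begin{proposition}
A pair $(\cC,V)$ is a stable category if and only if it is equivalent to the generic category of a tame tca.
\end{proposition}

\begin{proof}
Let $R$ be tame. Then $K \otimes_R -$ is a faithful exact tensor functor, and (S1) is clear. Axiom (S2) is the adjunction for $D$ combined with the Leibniz rule. We have $\partial(V^{\otimes n})=(\partial \one \otimes V^{\otimes n}) \oplus (V^{\otimes (n-1)})^{\oplus n}$. So the exact functor $\partial$ preserves $\cC(R)$, which gives (S3).

Conversely, let $(\cC,V)$ be stable, with fiber functor $\eta$. For $N \in \Ind(\cC)$, let $G(N) \in \cV$ correspond under Schur--Weyl duality to the sequence $\Hom(V^{\otimes n},N)$. Then $R=G(\one)$ is a tca. A non-zero map $V^{\otimes n} \to \one$ gives a non-zero multilinear form on $\eta(V)$. So $R(\bC^m)$ embeds into the ring of polynomial functions on $\eta(V)^m$, and $R$ is integral.

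Axiom (S2) says that $G(V \otimes N)=\bV \otimes G(N)$. So the full subcategory on the $V^{\otimes n}$ is equivalent to that on the free modules $R \otimes \bV^{\otimes n}$. By (S1) and the Gabriel--Popescu theorem for a set of generators \cite{Ku}, the functor $G \colon \Ind(\cC) \to \Mod_R$ is fully faithful and has an exact left adjoint $G'$. Thus $\Ind(\cC)$ is the quotient of $\Mod_R$ by the kernel of $G'$. The functor $G'$ is monoidal, since it is right exact and is monoidal on free modules.

We show that this kernel consists of the torsion modules. The unit of $\cC$ is simple, as $\eta(\one)$ is a line. So $G'(\fa)=\one$ for every non-zero ideal $\fa$, and $G'$ kills torsion. Next, we have
\[
\Hom(G'DM,N)=\Hom_R(M,\bV \otimes GN)=\Hom(G'M,V \otimes N),
\]
so the kernel is stable under $D$. Suppose that it contains a module which is not torsion. Pass to a finitely generated submodule with the same property, and apply a power of $D$. We find a non-zero $W \in \cT$ killed by $G'$. But $\one$ is a quotient of $W^* \otimes W$ by \pref{prop:rigid}, which is a contradiction.

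Hence $\Ind(\cC) \simeq \hC(R)$, and by (S1) this restricts to $\cC \simeq \cC(R)$. Axiom (S3) gives $\partial \one \in \cC(R)$, so $R$ is tame.
\end{proof}

\article{Proof of Theorem~\pref{thm:main}}
A minimal model gives a $\GL$-function field by \pref{lem:fg}. A $\GL$-function field gives a stable category by \pref{prop:length} and \pref{prop:axioms}. A stable category has the form $\cC(R)$ with $R$ tame, and so gives a minimal model by \pref{prop:model}.

The field of this last model is $\Frac(R)$, as noted after \pref{lem:key}. Since $\cC(R)$ depends only on $\Frac(R)$, going around the cycle returns every field and every stable category to itself. It returns every minimal model to itself by \pref{prop:real}. The derived equivalence is \pref{prop:derived}. \qed

\subsec{The extent of the classical pattern}

\article{Injective tensor powers} \label{prop:pattern}
The model determines when a stable category behaves like $\Rep(\mathbf{O})$.

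\begin{proposition}
For a stable category $\cC$ with minimal model $(H,\bA)$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $Q=Q^0$;
\item $\one$ is injective;
\item every $V^{\otimes n}$ is injective.
\end{enumerate}
When they hold, $\cC$ is equivalent, as an abelian category, to the category of finite length $H$-equivariant $\Sym(Q)$-modules.
\end{proposition}

\begin{proof}
Conditions (b) and (c) are equivalent by \pref{lem:proj}. Assume (a). Then $\Ext^i(\Phi X,\one)=0$ for $i>0$, by \eqref{eq:ext}. By \pref{prop:simple}(b), we get $\Ext^1(M,\one)=0$ for all $M \in \cC$. This is (b).

Assume (b). By \pref{lem:proj} and \pref{prop:simple}(a), the injectives of finite length are the objects $\Phi X$. Since $\partial$ preserves injectives, $\partial \one$ is one of them. Taking $\bI=\one$, we get $\bB_0=\bC$ and $\partial \bB=\bB \otimes X$. So $Q_0=0$, and $\partial Q=X$ as in \pref{lem:key}. This gives (a).

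For the last statement, both categories have enough injectives. In $\cC$, the injectives form a category equivalent to that of the free modules $\Sym(Q) \otimes X$, by \eqref{eq:ext}. The Nakayama functor gives the same description of the finite length injective modules. The two abelian categories are therefore equivalent.
\end{proof}

\article{An example outside the pattern} \label{ex:ghost}
Take $H=1$, $Q^0=\Sym^2 \bV \oplus \Sym^3 \bV$ and $Q^1=\bV$. Let $d$ be the comultiplication $\Sym^3 \bV \to \Sym^2 \bV \otimes \bV$ on the cubic generators, and zero on the others. Geometrically, we consider pairs $(q,c)$ of a quadric and a cubic, modulo the substitutions $c \mapsto c+q\ell$ with $\ell$ linear. Multiplication by a non-zero quadric is injective on linear forms, and this gives (M2). The other two conditions are clear.

The subspace $\lw^i \bV \subset \bA^i$ consists of cocycles, while all boundaries lie in the ideal generated by $\Sym^2 \bV$. By \eqref{eq:ext}, the corresponding stable category has $\Ext^i(\lw^i V,\one) \ne 0$ for every $i$. Its simple objects are indexed by partitions, as for the orthogonal group, but its unit has infinite injective dimension.

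\section{Questions and problems} \label{s:ques}
\setcounter{article}{0}
\renewcommand{\thearticle}{\thesection.\arabic{article}}

\article{Models at non-reduced primes}
For a general $\GL$-domain, $\cT$ has only a super fiber functor, and its semi-simple objects need not be closed under tensor products. What should replace the reductive group in Theorem~\pref{thm:main}?

\article{Noetherianity}
The proof of noetherianity in \cite{NSS} rests on finite injective resolutions in the generic category. By \pref{ex:ghost}, these do not exist in general. Can finite cell modules over the minimal model take their place?

\end{document}
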